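\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\FF}{\mathcal F}
\newcommand{\PATH}{\operatorname{PATH}}

\title{Cutpoints of random walk paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Benjamini,
Gurel-Gurevich and Schramm: on some bounded degree graph, simple random walk
is transient and yet its path almost surely has only finitely many cutpoints.
Our graph is built from shift registers and has maximal degree $6$. The proof
needs no expanders, no mixing estimates and no bounds on conditioned walks.
\end{abstract}

\section{Introduction}

This note is about how well connected the path of a transient random walk can
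be. Let $G$ be a connected, locally finite graph and let $Z_0,Z_1,\ldots$ be a
\textit{simple random walk} on $G$, so that each step goes to a uniformly
chosen neighbor. The vertices and edges that the walk uses form its
\textit{path}, written $\PATH$. A vertex $v$ is a \textit{cutpoint} of the
path if no infinite component of $\PATH\setminus\{v\}$ contains $Z_0$. For
example, $Z_t$ is a cutpoint whenever $t$ is a \textit{cut-time}, meaning that
none of $Z_0,\ldots,Z_t$ is visited after time $t$.

On $\ZZ^d$, $d\ge3$, there are almost surely infinitely many cut-times
\cite{L,JP}. James, Lyons and Peres \cite{JLP} found a transient
birth-and-death chain with only finitely many, and asked whether a transient
simple random walk on a bounded degree graph can behave in the same way.
Benjamini, Gurel-Gurevich and Schramm showed that it can, and that even the
number of cutpoints can be finite \cite[Theorem 1]{BGS}. We prove their
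theorem in the following form.

\begin{theorem}\label{main}
There is a connected graph $G$ with all degrees at most $6$ such that simple
random walk on $G$, from any starting vertex, is transient and its path almost
surely has finitely many cutpoints.
\end{theorem}

The proof in \cite{BGS}, which is the only earlier one we know, stacks
expanders in layers so that the height of the walk is a chain of the type
studied in \cite{JLP}. It shows that long ranges of layers are crossed several
times, and that these crossings join the past of the walk to its future. This
takes mixing estimates, bounds on the duration and the local time of a
conditioned walk, and a separate discussion of the places where the layers
change size.

We keep the idea of a layered graph over the chain of \cite{JLP}, and change
three things. First, the layers are joined by the shift rule of de Bruijn
graphs \cite{dB}. This makes the positions of the walk at certain checkpoints
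\textit{exactly} independent and uniform, given the heights. Second, a reverse
martingale shows that the walk goes from the $n$th checkpoint down to the
previous one at least $n^{1-o(1)}$ times. Third, we group these descents into
pieces of the path that we call $n$-strands. By the birthday paradox every
$n$-strand meets every $(n+1)$-strand, while no vertex lies on all the
$n$-strands. So, whichever vertex is removed, a chain of strands still leads
to infinity.

Section \ref{questions} discusses related questions and Section \ref{proof}
contains the proof. It uses only the Borel--Cantelli lemma, the convergence of
reverse martingales, and textbook facts about electrical networks
\cite[Chapter 2]{LP}, which are stated where they are needed.

\section{Open questions}\label{questions}

Examples of this kind have to be barely transient. The expected number of
cut-times is infinite for every transient chain \cite[Theorem 2]{BGS}, and
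Halberstam and Hutchcroft \cite{HH} proved that the number itself is almost
surely infinite if the Green function decays at least polynomially along the
walk. They also settled the conjecture of \cite{BGS} that positive speed
forces infinitely many cutpoints.

Our argument relies on exact independence, so it does not apply to the
horn-shaped subgraphs of $\ZZ^d$ for which a proof is outlined in
\cite[Section 4]{BGS}. We do not know the answer to the following question.
\begin{itemize}
\item Is there a transient \textit{planar} graph of bounded degree on which
the path of simple random walk almost surely has finitely many cutpoints?
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Construction}

We write $f(n)\asymp g(n)$ if $f(n)/g(n)$ stays between two positive constants
for large $n$. Fix integers $1=k_0\le k_1\le\cdots$ such that
\[
k_{n+1}\le k_n+1\qquad\text{and}\qquad 2^{k_n}\asymp n\log^3 n;
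\]
for instance, $k_n=\lceil\log_2(n\log^3n)\rceil$ for large $n$.

The vertices of $G$ are arranged in layers, numbered $0,1,2,\ldots$ from the
bottom. For $n=0,1,2,\ldots$ in turn, add $k_n$ layers, each a copy of the set
of binary words of length $k_n$. The highest of these $k_n$ layers is the
$n$th \textit{checkpoint}, denoted $V_n$. Join a word $u$ in one layer to a
word $w$ in the next if $u$, with its first letter deleted, is a prefix of
$w$. There are no other edges.

A step up thus deletes the first letter and appends one letter, or two if the
word length increases. A step down deletes the last letter, or the last two if
the length decreases, and prepends one. The new letters are arbitrary. Hence
each vertex has $2$ or $4$ neighbors above it and, outside the bottom layer
$V_0$, exactly $2$ below it. Both vertices of $V_0$ are adjacent to all of
layer $1$, so $G$ is connected.

\subsection{Proof}

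Until the last paragraph, the walk $Z$ starts in $V_0$. Let $J_t$ be the
number of the layer containing $Z_t$. The numbers of upper and lower neighbors
of a vertex depend only on its layer. Therefore $J=(J_t)$ is the network walk
on $\{0,1,\ldots\}$ in which the conductance between $j-1$ and $j$ is the
number of edges of $G$ between these layers, namely twice the size of layer
$j$. Given $J$, the new letters added at the successive steps are independent
fair bits.

An \textit{arrival} is a time at which the walk is in a checkpoint different
from the one it visited last.

\begin{lemma}\label{fresh}
Given $J$, the positions of the walk at the arrivals are independent, and each
is uniform in its checkpoint.
\end{lemma}

\begin{proof}
Write a word of length $\ell$ in layer $j$ on a tape, in the window of cells
$j,\ldots,j+\ell-1$. A step of the walk moves the window. Cells that stay in
the window keep their letters, and each cell that enters it gets a new fair
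bit. The windows of $V_{n-1}$ and $V_n$ are disjoint, since the first has
length $k_{n-1}$ and the second starts $k_n\ge k_{n-1}$ cells later. So the
word at an arrival consists of distinct bits, all generated since the previous
arrival (or since time $0$), and $J$ determines which bits these are.
\end{proof}

Let $X_0=0$, and let $X_1,X_2,\ldots$ be the indices of the checkpoints at the
successive arrivals. Resistances in series add, so $X$ is the network walk on
$\{0,1,\ldots\}$ with resistance
\[
r_n=k_n2^{-k_n-1}\asymp\frac1{n\log^2n}
\]
between $n-1$ and $n$. The sequence $(r_n)$ is nonincreasing and summable; in
particular, $X$ is transient. For $0\le x<y\le z$, the gambler's ruin formula
reads
\begin{equation}\label{ruin}
\Prob_y(X\text{ hits }z\text{ before }x)
=\frac{r_{x+1}+\cdots+r_y}{r_{x+1}+\cdots+r_z}.
\end{equation}

An \textit{$n$-descent} is a step of $X$ from $n$ to $n-1$, or the
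corresponding piece of $Z$. Let $D_n$ be the total number of $n$-descents. The
next proof compares the expected number of $i$ with $D_i=0$ to a conditional
expectation of the same quantity. This comparison is the idea of
\cite[Theorem 3.1]{JLP}, and is also used in \cite[Lemma 3]{BGS} and
\cite{CFR,WW}. A reverse martingale lets us make it at all scales at once.

\begin{lemma}\label{descents}
Almost surely, $D_n\ge n^{1-o(1)}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Letting $z\to\infty$ in (\ref{ruin}) gives
$\Prob(D_i=0)=r_i/\sum_{j\ge i}r_j\asymp1/(i\log i)$. Hence
\[
S=\sum_{i\ge1}\frac{\mathbf 1_{\{D_i=0\}}}{\sqrt{\log(i+1)}}
\]
has finite mean. The $\sigma$-fields $\FF_n=\sigma(D_n,D_{n+1},\ldots)$
decrease, so the reverse martingale $\EE(S\mid\FF_n)$ converges almost surely
to a finite limit. Thus $K=\sup_n\EE(S\mid\FF_n)$ is almost surely finite.

The chain $X$ makes $1+D_n$ trips below $n$: one from $0$, and one from $n-1$
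after each $n$-descent. Every trip ends at $n$, whatever happens during it. We
may therefore sample first the steps taken from the sites $n,n+1,\ldots$,
which determine $D_n,D_{n+1},\ldots$, and then insert independent trips. Let
$1\le i<n$ and $d=n-i+1$. We have $D_i=0$ exactly when no trip contains an
$i$-descent. By (\ref{ruin}) and the monotonicity of the resistances,
\[
\Prob(D_i=0\mid\FF_n)
=\frac{r_i}{r_i+\cdots+r_n}\Bigl(1-\frac{r_n}{r_i+\cdots+r_n}\Bigr)^{D_n}
\ge\frac1d\Bigl(1-\frac1d\Bigr)^{D_n}.
\]
This is at least $1/(2d)$ if $d\ge2D_n$. Summing over $2D_n+2\le d\le n$, we
obtain
\[
K\ge\EE(S\mid\FF_n)\ge\frac1{2\sqrt{\log(n+1)}}\,\log\frac n{2D_n+2}.
\]
(If the range of summation is empty, the right side is negative.) Hence
$2D_n+2\ge n\exp\bigl(-2K\sqrt{\log(n+1)}\bigr)$.
\end{proof}

\subsection{Interlude: Two standard estimates}

The first is a form of the birthday paradox.

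\begin{lemma}\label{birthday}
Draw $2a$ independent uniform elements from a set of size $m$. Let $A$ be the
set of values of the first $a$ draws and $B$ that of the other $a$. For every
integer $1\le s\le m/2$,
\[
\Prob(A\cap B=\varnothing)\le m^s2^{-a}+e^{-sa/m}.
\]
\end{lemma}

\begin{proof}
A union bound over the sets of size $s$ gives
$\Prob(|A|\le s)\le m^s(s/m)^a$. Given $A$ with $|A|>s$, the probability that
$B$ misses $A$ is at most $(1-s/m)^a$.
\end{proof}

The second uses the familiar method of building a flow from a random path
\cite[Chapter 2]{LP}.

\begin{lemma}\label{escape}
There is $q<1$ such that simple random walk on $G$, started at any vertex $v$,
returns to $v$ with probability at most $q$. In particular, $G$ is transient.
\end{lemma}

\begin{proof}
Climb from $v$ forever, always moving to a uniformly chosen upper neighbor.
The probabilities $\theta(e)$ of using the edges $e$ form a unit flow from $v$
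to infinity. Consider the layer $i\ge1$ steps above $v$, and let $\ell$ be its
word length. The last $\min(i,\ell)$ letters of the word reached there are
independent fair bits. So each edge entering this layer from below has
$\theta(e)\le2^{-i}+2^{-\ell}$, and $\theta$ sums to $1$ over these edges. It
follows that
\[
\sum_e\theta(e)^2\le\sum_{i\ge1}2^{-i}+\sum_{n\ge1}k_n2^{-k_n}=:C<\infty.
\]
By Thomson's principle, the effective resistance $R$ from $v$ to infinity is
at most $\sum_e\theta(e)^2$. The probability of never returning to $v$ equals
$1/(R\deg v)$, which is at least $1/(6C)$.
\end{proof}

\subsection{Proof, continued}

Put
\[
a_n=\lceil n^{2/3}\rceil,\qquad M_n=\lceil n^{1/4}\rceil.
\]
Divide the $n$-descents, in order of occurrence, into consecutive groups of
$a_n$. Each of the first $M_n$ groups, if it is complete, defines an
\textit{$n$-strand}: the entire piece of $Z$ from the start of the group's
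first descent to the end of its last. The $n$-strands occupy disjoint time
intervals, which are determined by $J$. Each of them contains at least $a_n$
arrivals at $V_n$ and at least $a_n$ arrivals at $V_{n-1}$. Since
$a_nM_n\asymp n^{11/12}$, Lemma~\ref{descents} shows that almost surely all
$M_n$ of the $n$-strands exist for all large $n$.

\begin{lemma}\label{meet}
Almost surely, for all large $n$, every $n$-strand shares a vertex with every
$(n+1)$-strand.
\end{lemma}

\begin{proof}
Condition on $J$, and fix an $n$-strand and an $(n+1)$-strand. If their time
intervals overlap, they share a vertex. Otherwise each contains $a_n$ arrivals
at $V_n$, and by Lemma~\ref{fresh} the positions at these $2a_n$ distinct
times are independent and uniform in $V_n$. Apply Lemma~\ref{birthday} with
$a=a_n$, $m=|V_n|\asymp n\log^3n$ and $s=\lceil\sqrt n\rceil$. For large $n$,
the two strands are disjoint with probability at most $\exp(-n^{1/7})$. There
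are at most $M_nM_{n+1}=O(\sqrt n)$ pairs, so the Borel--Cantelli lemma
applies.
\end{proof}

\begin{lemma}\label{avoid}
Almost surely, for all large $n$, no vertex lies on $M_n$ of the $n$-strands.
\end{lemma}

\begin{proof}
An $n$-strand can reach $V_{2n}$ only in one of the $a_n-1$ gaps between its
descents. After an $n$-descent, $X$ returns to $n$, and by (\ref{ruin}) it
then hits $2n$ before making another $n$-descent with probability
$r_n/(r_n+\cdots+r_{2n})\le1/n$. So, given the walk up to the end of the
previous $n$-strand (if any), the probability that the next one exists and
reaches $V_{2n}$ is at most $a_n/n$, which is less than $1/2$ for large $n$.
The probability that $M_n$ of the $n$-strands reach $V_{2n}$ is then at most
$2^{-M_n}$.

Outside this event, a vertex lying on $M_n$ of the $n$-strands is one of the
$O(n^3)$ vertices below $V_{2n}$, and is visited at least $M_n$ times. By
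Lemma~\ref{escape}, a given vertex is visited that often with probability at
most $q^{M_n-1}$. The total bound $2^{-M_n}+O(n^3)\,q^{M_n-1}$ is summable in
$n$, and the Borel--Cantelli lemma applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $G$ is connected and transient, with degrees at most $6$.
Almost surely there is $N$ such that, for every $n\ge N$, all $M_n$ of the
$n$-strands exist and the conclusions of Lemmas \ref{meet} and \ref{avoid}
hold. Let $T$ be the time at which the last $N$-strand ends, and let $v$ be
any vertex other than $Z_0,\ldots,Z_T$.

For each $n\ge N$, Lemma~\ref{avoid} provides an $n$-strand $\Gamma_n$ that
avoids $v$. By Lemma~\ref{meet}, $\Gamma_n$ meets $\Gamma_{n+1}$. The strand
$\Gamma_N$ is part of the initial piece $Z_0,\ldots,Z_T$. This piece and the
strands $\Gamma_N,\Gamma_{N+1},\ldots$ therefore form an infinite connected
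subgraph of $\PATH\setminus\{v\}$ that contains $Z_0$. So $v$ is not a
cutpoint, and all cutpoints are among $Z_0,\ldots,Z_T$.

Finally, fix a time $t$ and take $N>t$ above. All the strands used then begin
after time $t$, so the same argument shows that the path of
$Z_t,Z_{t+1},\ldots$ almost surely has finitely many cutpoints. Every vertex
of $G$ equals $Z_t$ with positive probability for some $t$. By the Markov
property, the theorem holds for every starting vertex.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGS}
I. Benjamini, O. Gurel-Gurevich and O. Schramm (2011).
Cutpoints and resistance of random walk paths.
\textit{Ann. Probab.} \textbf{39} 1122--1136. arXiv:0902.0115.

\bibitem{CFR}
E. Cs\'aki, A. F\"oldes and P. R\'ev\'esz (2010).
On the number of cutpoints of the transient nearest neighbor random walk on
the line. \textit{J. Theoret. Probab.} \textbf{23} 624--638. arXiv:0810.3123.

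\bibitem{dB}
N. G. de Bruijn (1946).
A combinatorial problem.
\textit{Nederl. Akad. Wetensch. Proc.} \textbf{49} 758--764.

\bibitem{HH}
N. Halberstam and T. Hutchcroft (2022).
Most transient random walks have infinitely many cut times.
arXiv:2203.01540.

\bibitem{JLP}
N. James, R. Lyons and Y. Peres (2008).
A transient Markov chain with finitely many cutpoints.
In \textit{Probability and Statistics: Essays in Honor of David A. Freedman}.
IMS Collections \textbf{2} 24--29. arXiv:0706.2013.

\bibitem{JP}
N. James and Y. Peres (1996).
Cutpoints and exchangeable events for random walks.
\textit{Theory Probab. Appl.} \textbf{41} 666--677.

\bibitem{L}
G. F. Lawler (1991).
\textit{Intersections of Random Walks}. Birkh\"auser, Boston.

\bibitem{LP}
R. Lyons and Y. Peres (2016).
\textit{Probability on Trees and Networks}. Cambridge Univ. Press, New York.

\bibitem{WW}
H.-M. Wang and L. Wang (2023).
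Local time, upcrossing time and weak cutpoints of a spatially inhomogeneous
random walk on the line. arXiv:2306.14376.

\end{thebibliography}

\end{document}
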